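\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Polynomial thresholds for two-point configurations\\ in a random set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an intersective polynomial of degree $k\ge2$. We show that in a random subset of $\{1,\dots,n\}$ of size at least $K\delta^{-C}n^{1-1/k}$, with high probability every subset of relative density $\delta$ contains two distinct elements $a$ and $a+P(d)$. Here $K=K(P)$, $C=C(k)$, and $\delta$ may depend on $n$ in any way. The general case uses a recent power saving of OpenAI. Without that input we obtain, for $\delta\ge n^{-c}$, the exponent $2+\ep$ when $P$ has no repeated root, and the exponent $(1+o(1))\log_2k$ for odd $k$th powers. The latter is asymptotically sharp for infinitely many $k$.
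\end{abstract}

\section{Introduction}

Fix $P\in\Z[d]$ of degree $k\ge2$ with positive leading coefficient, and write $\wp=(a,a+P(d))$ and $[n]=\{1,\dots,n\}$. An instance of $\wp$ is \emph{nontrivial} if $d\ge1$ and $P(d)\ne0$. A finite set $R$ is \emph{$(\delta,\wp)$-dense} if no subset of $R$ with $\delta|R|$ or more elements avoids nontrivial instances. By work of S\'ark\"ozy \cite{Sa}, Furstenberg \cite{Fu}, and Kamae and Mend\`es France \cite{KM}, the set $[n]$ has this property for each fixed $\delta>0$ and all large $n$ exactly when $P$ is \emph{intersective}, that is, has a root modulo every positive integer.

\begin{question}
How large must a random subset of $[n]$ be in order to be $(\delta,\wp)$-dense?
\end{question}

Improving on Hamel and {\L}aba \cite{HL}, Nguyen found the correct power of $n$.

\begin{theorem}[Nguyen \cite{Ng}]\label{thm:Ng}
For each $\delta>0$ there is $K(\delta,k)$ such that a random subset of $[n]$ of size $r\ge K(\delta,k)n^{1-1/k}$ is $(\delta,(a,a+d^k))$-dense with probability $1-o(1)$.
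\end{theorem}

His argument applies whenever $P(0)=0$. The later transference and container theorems \cite{CG,Sc,BMS,ST} treat much more general configurations. All these methods start from a lower bound for the \emph{number} of configurations in a dense subset of $[n]$, and the dependence on $\delta$ is inherited from that bound.

\begin{question}\label{q:delta}
How does the threshold depend on $\delta$, and how small may $\delta$ be?
\end{question}

For $r=n$ this asks for $D_P(n)$, the largest size of a subset of $[n]$ without nontrivial instances. Green and Sawhney \cite{GS} proved $D_{d^2}(n)\ll n\exp(-c\sqrt{\log n})$, and their method was extended to intersective polynomials in \cite{Ad}. Two recent preprints give a power saving, first for squares \cite{O1} and then in general.

\begin{theorem}[OpenAI {\cite[Theorem 1.1]{O2}}]\label{thm:O}
For each $k\ge2$ there is $c_k\in(0,1)$ such that $D_P(n)\ll_P n^{1-c_k}$ for every intersective $P$ of degree $k$.
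\end{theorem}

The exponent $c_k$ is extremely small. For cubes, Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{FLMMR} independently obtained $D_{d^3}(n)\ll_\ep n^{59/60+\ep}$.

We show that the threshold is polynomial in $\delta$ throughout the range between Theorems \ref{thm:Ng} and \ref{thm:O}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $P$ be intersective of degree $k\ge2$. There are $C=C(k)$ and $K=K(P)$ such that, whenever $0<\delta\le1$ and
\begin{equation}\label{eq:range}
K\delta^{-C}n^{1-1/k}\le r\le n,
\end{equation}
a uniformly random $r$-subset of $[n]$ is $(\delta,\wp)$-dense with probability at least $1-2^{-\delta r}$.
\end{theorem}

For the configuration of Theorem \ref{thm:Ng}, the optimal exponent is the one forced by the single case $r=n$.

\begin{theorem}\label{thm:power}
Let $P=d^k$ and $c^*=1-\limsup_{n\to\infty}\log D_P(n)/\log n$. The infimum of the exponents $C$ for which Theorem \ref{thm:main} holds for $P$, with some $K$, is $1/(kc^*)$.
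\end{theorem}

In two cases we obtain small explicit exponents without using Theorem \ref{thm:O}. Write $\ee(t)=\exp(2\pi it)$. For $k$ odd, $p$ prime and $\xi\in\Z[1/p]$, let $U_p(\xi)$ be the mean of $\ee(\xi u^k)$ over the integers $u$ prime to $p$. It is real because $k$ is odd. Denote its least value by $-\lambda_p$, so that $0<\lambda_p\le1$, and put
\[
\vartheta_k=\max\Big\{2,\ \sup_p\frac{\log p}{\log(1+1/\lambda_p)}\Big\}.
\]

\begin{theorem}\label{thm:explicit}
Suppose that either
\begin{itemize}
\item[(i)] $P$ has a simple root in the $p$-adic integers $\Z_p$ for every prime $p$, and $\vartheta=2$; or
\item[(ii)] $P=d^k$ with $k$ odd, and $\vartheta=\vartheta_k$.
\end{itemize}
For each $\ep>0$ there are $c=c(k,\ep)>0$ and $K=K(P,\ep)$ such that Theorem \ref{thm:main} holds with $C=\vartheta+\ep$ for all $\delta\ge n^{-c}$.
\end{theorem}

Case (i) includes every intersective polynomial without a repeated root, whatever its degree. In both cases our proof of Theorem \ref{thm:main} is also independent of Theorem \ref{thm:O}.

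To see how sharp these exponents are, return to the setting of Theorem \ref{thm:Ng}. Let $\theta(P)$ be the infimum of those $\theta$ such that, for every small enough fixed $\delta$, a random subset of $[n]$ of any size $r\ge\delta^{-\theta}n^{1-1/k}$ is $(\delta,\wp)$-dense with probability $1-o(1)$.

\begin{theorem}\label{thm:theta}
We have $\theta(P)\ge1$ for every intersective $P$. Moreover:
\begin{itemize}
\item[(a)] For odd $k\to\infty$ we have $\theta(d^k)\le\vartheta_k\le(1+o(1))\log_2k$. Along the infinitely many odd $k$ with $2k+1$ prime, $\theta(d^k)\sim\log_2k$.
\item[(b)] $2.40<\theta(d^3)\le2.85$.
\item[(c)] $\theta(d^2)>2.02$, whereas $\theta(d^2-1)\le2$.
\item[(d)] For an absolute $c>0$ and infinitely many even $k$, we have $\theta(d^k)\ge k^{c/\log\log k}$.
\end{itemize}
\end{theorem}

We do not determine $\theta(P)$ exactly for any single $P$, and for even powers our upper bound is only as good as Theorem \ref{thm:O}. Lowering the exponent $2$ for $d^2-1$ would break the square-root barrier in a problem of Paley type, as explained at the end of Section \ref{sec:theta}.

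The upper bounds come from a counting theorem. Let $G$ be the graph on $[n]$ whose edges are the nontrivial instances of $\wp$, and let $e(A)$ be the number of edges inside $A$.

\begin{theorem}\label{thm:count}
Let $P$ be intersective of degree $k$. There are $\theta=\theta_k\ge1$ and $c=c(k)>0$ such that, for large $n$, every $A\subset[n]$ with $|A|=\beta n$ and $\beta\ge n^{-c}$ satisfies
\begin{equation}\label{eq:count}
e(A)\gg_P\beta^{1+\theta}n^{1+1/k}.
\end{equation}
In the two cases of Theorem \ref{thm:explicit} one may take $\theta=\vartheta+\ep$, with the constants depending also on $\ep$.
\end{theorem}

For $P=d^k$ a bound of this shape follows from Theorem \ref{thm:O} by averaging over dilates, following Varnavides \cite{Va}; this is how we prove Theorem \ref{thm:power}. A general $P$ has no dilation symmetry. We instead use Theorem \ref{thm:O} to find just one small popular difference $P(d_1)$, and pass to $P(d)-P(d_1)$. This polynomial has a simple root, and we show that a simple root yields a signed weight on the values whose Fourier transform has almost nonnegative real part. A bound for the high moments of the weight then gives the count.

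The way we assemble the weight from local factors is that of \cite{FLMMR}, which builds on Matolcsi and Ruzsa \cite{MR}. For $d^3$ it is essentially their weight. Signed weights were used earlier by Green \cite{Gr}, and a signed kernel built from densities on the noncritical arguments of $P$ occurs in \cite{O2}. What we add is the shift by a popular difference, the positive definite local weight at a simple root, and the moment estimate. Our lower bounds adapt constructions of Ruzsa \cite{Ru} and Krachun \cite{Kr}.

\section{A Graph Lemma}

The following lemma takes the place of the combinatorial lemma of \cite{Ng}. Its proof is the standard argument of Kleitman and Winston \cite{KW}.

\begin{lemma}\label{lem:graph}
Let $0<\delta,\mu\le1$ and $L=\log(20/\delta)$. Suppose that a graph on $[n]$ has $e(A)\ge\mu|A|^2$ whenever $|A|\ge\delta n/20$. If $r\le n$ and $\delta r\ge2L^2/\mu$, then a random $r$-subset of $[n]$ contains an independent set of size at least $\delta r$ with probability at most $2^{-\delta r}$.
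\end{lemma}

\begin{proof}
Let $I$ be independent of size $s=\lceil\delta r\rceil$. Start with $A=[n]$ and $T=\emptyset$. While $|A|\ge\delta n/20$, take the least vertex $v$ of maximum degree in the graph induced on $A$. If $v\notin I$, delete it from $A$. If $v\in I$, move it to $T$ and delete its neighbors from $A$.

A step of the second kind multiplies $|A|$ by at most $1-2\mu$. So at the end $|T|\le1+L/(2\mu)\le L/\mu$. The final set $A$ contains $I\setminus T$. It is determined by $T$, since running the procedure on $T$ produces the same steps. A given $s$-set lies in the random set with probability at most $(r/n)^s$. The probability in question is therefore at most
\[
\sum_{j\le L/\mu}\frac{r^j}{j!}\,\frac{(\delta r/20)^{s-j}}{(s-j)!}
=\frac{(\delta r/20)^s}{s!}\sum_{j\le L/\mu}\binom sj e^{Lj}
\le\Big(\frac e{20}\Big)^s2^se^{s/2}\le2^{-s}.\qedhere
\]
\end{proof}

Suppose that \eqref{eq:count} holds with some $\theta\ge1$ for all $\beta\ge\delta/20$. Then we may take $\mu\gg\delta^{\theta-1}n^{1/k-1}$. Hence a random $r$-set is $(\delta,\wp)$-dense with probability at least $1-2^{-\delta r}$ once
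\begin{equation}\label{eq:enough}
r\ge K\delta^{-\theta-\ep}n^{1-1/k},
\end{equation}
where $K$ depends only on $\theta$, $\ep$ and the constant in \eqref{eq:count}.

\section{An Analytic Lemma}

We write $\E$ for the mean of a periodic function of $d\in\Z$. Let $H\in\Z[d]$, $0<\gamma\le1/2$ and $B\ge1$, and let $W$ be a positive integer. A \emph{$(\gamma,B,W)$-system} for $H$ consists of an integer $z$ and real functions $b_{p^j}$ of period $p^j$, for primes $p\nmid W$ and $j\ge1$, with the three properties below. We put $b_1=1$.
\begin{itemize}
\item[(S1)] If $p\mid W$ and $\xi\in\Z[1/p]$, then $\E\,\ee(\xi H(z+Wd))$ is real and nonnegative.
\item[(S2)] For $j\ge1$ we have $\E b_{p^j}=0$, $|b_{p^j}|\le Bp^{j(1-\gamma)}$ and $\E b_{p^j}^2\le B^2p^{j(1-2\gamma)}$.
\item[(S3)] Let $p\nmid W$ and $\xi\in\Z[1/p]\setminus\Z$, and put $S_j=\E\,b_{p^j}(d)\ee(\xi H(d))$ for $j\ge0$. There is an integer $J=J(\xi)\ge1$ such that $S_j=0$ for $j>J$, $|S_j|\le Bp^{-\gamma J}$ for all $j$, and $\sum_jS_j$ is real and nonnegative.
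\end{itemize}
For $\xi\in\Z$ we have $S_0=1$ and $S_j=0$ for $j\ge1$, and we set $J(\xi)=0$.

Fix an integer $d_0\ge1$ such that $P$ and $P'$ are positive on $[d_0,\infty)$.

\begin{lemma}\label{lem:analytic}
For $\ep>0$ there is $c=c(k,\gamma,\ep)>0$ such that the following holds for $n\ge n_0(P,\gamma,B,\ep)$. Let $y$ be an integer such that $H=P-y$ has a $(\gamma,B,W)$-system, where $|y|,W\le n^c$. Let $F\subset[n]$ have size $\beta n$ with $\beta\ge n^{-c}$. Then
\[
\#\{(x,d):d\ge d_0,\ x\in F,\ x+H(d)\in F\}\gg_{P,\gamma,B,\ep}W^{-2}\beta^{1+1/\gamma+\ep}n^{1+1/k}.
\]
\end{lemma}

\begin{proof}
Let $m$ be an even integer, large in terms of $\gamma$ and $\ep$, and let $c\le1/4$ be small in terms of $k,\gamma,m$. Implied constants may depend on $P,\gamma,B,m$. Put $Q=Q_0\beta^{-(1+1/m)/\gamma}$, where $Q_0=Q_0(\gamma,B,m)$ is large, and define
\[
b_q=\prod_{p^j\|q}b_{p^j},\qquad
w=\sum_{\substack{q\le Q\\(q,W)=1}}b_q,\qquad
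u(d)=W\,1_{d\equiv z\ (\mathrm{mod}\ W)}\,w(d).
\]
For rational $\xi$ put $S(\xi)=\E\,u(d)\ee(\xi H(d))$. Let $\tau(q)$ and $\nu(q)$ count the divisors and the prime divisors of $q$.

\begin{claim}\label{cl:rational}
$S(0)=1$. For each rational $\xi$, either $S(\xi)$ is real and nonnegative, or $|S(\xi)|\le\beta/32$.
\end{claim}

Write $\xi=\sum_p\xi_p$ as a finite sum with $\xi_p\in\Z[1/p]$, and let $q^*=\prod_{p\nmid W}p^{J(\xi_p)}$. By the Chinese remainder theorem, the contribution of $b_q$ to $S(\xi)$ is
\[
\prod_{p\mid W}\E\,\ee(\xi_pH(z+Wd))\ \prod_{p\nmid W}\E\,b_{p^{v_p(q)}}(d)\ee(\xi_pH(d)).
\]
The first product lies in $[0,1]$, and the second vanishes unless $q\mid q^*$. In particular $S(0)=1$. If $q^*\le Q$, then all divisors of $q^*$ occur, so the sum over $q$ factors and is nonnegative by (S3). If $q^*>Q$, then
\[
|S(\xi)|\le\tau(q^*)B^{\nu(q^*)}(q^*)^{-\gamma}\ll(q^*)^{-\gamma/(1+1/m)}\le Q_0^{-\gamma/(1+1/m)}\beta.
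\]
This proves the claim when $Q_0$ is large.

\medskip
Let $X>d_0$ be the real number with $P(X)=n$, so that $X\asymp n^{1/k}$. From now on $d$ runs over the integers of $[d_0,X]$ in all sums. Define
\[
\omega(t)=\frac{2P'(t)}n\Big(1-\frac{P(t)}n\Big),\qquad
T(\alpha)=\sum_d\omega(d)u(d)\ee(\alpha H(d)).
\]
On $[d_0,X]$ the function $\omega$ is nonnegative, and its maximum and total variation are $O(1/X)$.

\begin{claim}\label{cl:real}
$\Re T(\alpha)\ge-\beta/16$ for all real $\alpha$, and $\Re T(\alpha)\ge1/2$ for $|\alpha|\le1/(4n)$.
\end{claim}

Put $Z=WQ$ and $\sigma=2^{-k-2}$. As $c$ is small, $Z^3X^{-\sigma}=o(\beta)$. Since $|b_q|\le B^{\nu(q)}q^{1-\gamma}\ll q$, the function $u$ is a sum of at most $Z$ functions, each of period at most $Z$ and of size $O(Z)$. Let $a_k$ be the leading coefficient of $P$. By Dirichlet's theorem there are coprime $a,s$ with
\[
1\le s\le X^{k-1/4},\qquad |a_k\alpha-a/s|\le s^{-1}X^{1/4-k}.
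\]

Suppose first that $s>X^{1/4}$. By Weyl's inequality \cite[Lemma 2.4]{Vau}, the sum of $\ee(\alpha H(d)+\psi d)$ over any subinterval of $[1,X]$ is $O(X^{1-\sigma})$, uniformly in real $\psi$. Now $u$ is a combination of functions $\ee(\psi d)$ whose coefficients have total modulus $O(Z^3)$. Partial summation gives $T(\alpha)\ll Z^3X^{-\sigma}=o(\beta)$.

Suppose next that $s\le X^{1/4}$. Then $\alpha=\xi+\phi$, where $\xi=a/(a_ks)$ and $|\phi|\le X^{1/4-k}$. By periodicity of the summands of $u$, the partial sums of $u(d)\ee(\xi H(d))-S(\xi)$ are $O(Z^3X^{1/4})$. Also $S(\xi)\ll Z^2$. The maximum and total variation of $\omega(t)\ee(\phi H(t))$ are $O((1+|\phi|n)/X)=O(X^{-3/4})$. Partial summation gives
\[
T(\alpha)=S(\xi)\int_{d_0}^X\omega(t)\ee(\phi H(t))\,dt+O(Z^3X^{-1/2}).
\]
After the substitution $v=P(t)/n$, the integral becomes $I(\phi n)+O(1/n+|\phi y|)=I(\phi n)+O(1/X)$, where
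\[
I(x)=\int_0^12(1-v)\ee(xv)\,dv,\qquad |I(x)|\le1,\qquad \Re I(x)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2.
\]
Thus $T(\alpha)=S(\xi)I(\phi n)+o(\beta)$, and Claim \ref{cl:rational} gives the first assertion. For the second, take $a=0$ and $s=1$, and note that $\Re I(x)\ge8/\pi^2$ for $|x|\le1/4$.

\begin{claim}\label{cl:moment}
$\sum_dw(d)^m\ll XQ^{m(1-\gamma)+1}$.
\end{claim}

Expand $w^m$ into at most $Q^m$ products $b_{q_1}\cdots b_{q_m}$. Each has period at most $Q^m$ and size $O(Q^m)$. Hence $\sum_dw(d)^m\le X\,\E w^m+O(Q^{3m})$, and $Q^{3m}\le X$ because $c$ is small.

The mean of $b_{q_1}\cdots b_{q_m}$ factors over the primes $p\mid q_1\cdots q_m$. For such a prime put $j_i=v_p(q_i)$ and $J=\max j_i$. If only one $j_i$ is nonzero, the local factor vanishes. Otherwise apply Cauchy--Schwarz to a factor with $j_i=J$ and to one other nonconstant factor, and bound the remaining factors pointwise. By (S2),
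\[
\Big|\E\prod_ib_{p^{j_i}}\Big|\le B^mp^{(1-\gamma)(j_1+\dots+j_m)}p^{-(J+1)/2}.
\]
Since $q_1\cdots q_m\le Q^m$, it follows that
\[
\E w^m\le Q^{m(1-\gamma)}\prod_{p\le Q}\Big(1+B^m\sum_{J\ge1}(J+1)^mp^{-(J+1)/2}\Big).
\]
Each factor is $1+O(1/p)$, so the product is $(\log Q)^{O(1)}\ll Q$. This proves the claim.

\medskip
Now let $N(d)$ be the number of $x\in F$ with $x+H(d)\in F$, and let $f(\alpha)=\sum_{x\in F}\ee(\alpha x)$. For $|\alpha|\le1/(4n)$ we have $|f(\alpha)|^2\ge|F|^2/2$. By Claim \ref{cl:real} and Parseval's identity,
\[
\sum_d\omega(d)u(d)N(d)=\int_{-1/2}^{1/2}|f(\alpha)|^2\Re T(\alpha)\,d\alpha\ge\frac{\beta^2n}8-\frac{\beta^2n}{16}.
\]
Thus $\sum_d|w(d)|N(d)\gg\beta^2nX/W$. As $N(d)\le\beta n$, H\"older's inequality and Claim \ref{cl:moment} give
\[
\Big(\frac{\beta^2nX}W\Big)^m\ll XQ^{m(1-\gamma)+1}\cdot\beta n\cdot\Big(\sum_dN(d)\Big)^{m-1}.
\]
Therefore
\[
\sum_dN(d)\gg W^{-2}\beta nX\big(\beta Q^{-(1-\gamma)-1/m}\big)^{m/(m-1)}.
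\]
The last factor is a constant times a power of $\beta$, and the exponent tends to $1+(1-\gamma)/\gamma=1/\gamma$ as $m\to\infty$. This proves the lemma.
\end{proof}

\section{Two Local Lemmas}

We use three classical estimates, valid for primes $p$ that are large in terms of $k$.
\begin{itemize}
\item (Weil) An absolutely irreducible affine plane curve over $\F_p$ of degree at most $k$ has $p+O_k(\sqrt p)$ points.
\item (Weil) If $f\in\F_p[x]$ is nonconstant of degree at most $k$, then $|\sum_x\ee(f(x)/p)|\le(k-1)\sqrt p$. For $f=ax^k$ this holds for every $p$, by Gauss sums.
\item (Bombieri \cite[Theorem 6]{Bo}) Let $\mathcal C$ be an affine plane curve over $\F_p$ and $f$ a polynomial, both of degree at most $k$. If $f$ is nonconstant on each absolutely irreducible component of $\mathcal C$, then the sum of $\ee(f/p)$ over the $\F_p$-points of $\mathcal C$ is $O_k(\sqrt p)$.
\end{itemize}

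\begin{lemma}\label{lem:simple}
There are integers $p_0=p_0(k)$ and $B=B(k)$ with the following property. Let $H\in\Z[d]$ have degree $k$, and let $W$ be divisible by all primes up to $p_0$. Suppose that for each prime $p$ there is a root $\zeta_p\in\Z_p$ of $H$ with
\[
v_p(H'(\zeta_p))<\max\{1,v_p(W)\}.
\]
Then $H$ has a $(1/2,B,W)$-system.
\end{lemma}

\begin{proof}
Choose $z$ with $z\equiv\zeta_p\pmod{p^{v_p(W)}}$ for all $p\mid W$. For such $p$, put $v=v_p(W)$ and $s=v_p(H'(\zeta_p))<v$. Taylor expansion gives
\[
H(\zeta_p+p^vt)=p^{v+s}(\eta t+p\,h(t)),
\]
with $\eta$ a unit and $h\in\Z_p[t]$. The map $t\mapsto\eta t+p\,h(t)$ permutes the residues modulo every power of $p$. So the mean in (S1) is the mean of a character over $p^{v+s}\Z_p$, which is $0$ or $1$.

Now let $p\nmid W$, and let $\zeta\in\F_p$ be the reduction of $\zeta_p$. Then $H(\zeta)=0\ne H'(\zeta)$. Consider the curve
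\[
\mathcal C:\ H(x)+H(x')=0
\]
over $\F_p$. The point $(\zeta,\zeta)$ is nonsingular, so it lies on exactly one absolutely irreducible component. That component is fixed by Frobenius, and is therefore defined over $\F_p$. Hence $\mathcal C$ has at least $p-O_k(\sqrt p)$ points. Also $H(x)$ is nonconstant on every component, since a value of $H(x)$ leaves finitely many choices for $x$ and $x'$.

Let $\mathcal C'$ be the set of $\F_p$-points of $\mathcal C$ with $H'(x)H'(x')\ne0$. This omits $O_k(1)$ points, so $|\mathcal C'|\ge p/2$ if $p_0$ is large. Put
\[
g(d)=\frac p{|\mathcal C'|}\,\#\{x':(d,x')\in\mathcal C'\}.
\]
Then $0\le g\le2k$ and $\E g=1$. For $p\nmid a$, the number $\E\,g(d)\ee(aH(d)/p)$ is the mean of $\ee(aH(x)/p)$ over $\mathcal C'$. It is real, because exchanging $x$ and $x'$ changes the sign of $H(x)$. By Bombieri's estimate it lies in $[-\rho,\rho]$, where $\rho=B_0(k)p^{-1/2}$. We take $p_0$ so large that $\rho\le1$. Define
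\[
b_p(d)=(1-\rho)g(d)+\rho p\,1_{d\equiv\zeta}-1,\qquad b_{p^j}=0\quad(j\ge2).
\]
Then $\E b_p=0$, $|b_p|\ll_k\sqrt p$ and $\E b_p^2\ll_k1$, which is (S2).

We check (S3) with $J=1$. If $\xi$ has denominator $p$, then
\[
S_0+S_1=(1-\rho)\E\,g(d)\ee(\xi H(d))+\rho\in[0,2\rho],
\]
and $|S_0|\le kp^{-1/2}$. Suppose that $\xi$ has denominator $p^i$ with $i\ge2$. The substitutions $d\mapsto d+tp^{i-1}$ show that $\ee(\xi H(d))$ has mean zero on every class modulo $p$ on which $H'\not\equiv0$. The function $1+b_p$ is supported on these classes. So $S_0+S_1=0$ and $|S_0|\le k/p$.
\end{proof}

The next lemma extends the local computation of \cite[Section 3]{FLMMR} from cubes to all odd powers.

\begin{lemma}\label{lem:odd}
If $k\ge3$ is odd, then $\vartheta_k$ is finite and $d^k$ has a $(1/\vartheta_k,2k,1)$-system.
\end{lemma}

\begin{proof}
Every element of $1+p^{v_p(k)+1}\Z_p$ is the $k$th power of a unit; for $p=2$ this uses that $k$ is odd. Hence $U_p(\xi)=0$ when the denominator of $\xi$ is at least $p^{v_p(k)+2}$. With the Gauss sum bound this gives
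\begin{equation}\label{eq:lambda}
\lambda_p\le\frac{(k-1)\sqrt p+1}{p-1}\qquad(p\nmid k),
\end{equation}
so $\vartheta_k$ is finite.

Put $\gamma=1/\vartheta_k$ and $\rho=p^{-\gamma}$. Then $\rho\ge p^{-1/2}$ and $\rho\ge\lambda_p/(1+\lambda_p)$. Let $\kappa=(p\rho-1)/(p-1)\in[0,\rho]$ and
\[
b_{p^j}(d)=\kappa\rho^{j-1}\big(p^j1_{p^j\mid d}-p^{j-1}1_{p^{j-1}\mid d}\big).
\]
The bracket has mean zero, and its modulus and mean square are at most $p^j$. This gives (S2), while (S1) is vacuous.

Let $\xi$ have denominator $p^i>1$, and put $J=\lceil i/k\rceil$. Write $M_j=\E\,\ee(\xi p^{jk}d^k)$ and $V_j=U_p(\xi p^{jk})$. Then
\begin{equation}\label{eq:rec}
M_j=(1-1/p)V_j+M_{j+1}/p,\qquad S_0=M_0,\qquad S_j=\kappa\rho^{j-1}(M_j-M_{j-1}).
\end{equation}
We have $M_j=1$ for $j\ge J$, so $S_j=0$ for $j>J$. For $j\le J-2$ the denominator of $\xi p^{jk}$ is at least $p^{k+1}$, so $V_j=0$.

Next, $|M_{J-1}|\le kp^{-1/2}$. This is trivial if $p\mid k$, and otherwise $M_{J-1}$ is either $1/p$ or a normalized Gauss sum modulo $p$. By \eqref{eq:rec}, $|M_j|\le k\rho^{J-j}$ for $0\le j\le J$, and so $|S_j|\le2k\rho^J$.

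Finally, \eqref{eq:rec} gives $S_j=(1-\rho)\rho^{j-1}V_{j-1}+\rho^jM_j-\rho^{j-1}M_{j-1}$ for $j\ge1$. Summing, we get
\[
\sum_{j=0}^JS_j=\rho^{J-1}\big((1-\rho)V_{J-1}+\rho\big)\ge\rho^{J-1}\big(\rho-(1-\rho)\lambda_p\big)\ge0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{thm:count}, \ref{thm:main} and \ref{thm:explicit}}\label{sec:main}

We begin with the two special cases of Theorem \ref{thm:count}. In case (ii), apply Lemmas \ref{lem:odd} and \ref{lem:analytic} with $y=0$ and $F=A$. Distinct pairs $(x,d)$ with $d\ge d_0$ give distinct edges, so \eqref{eq:count} follows.

In case (i), choose a simple root $\zeta_p\in\Z_p$ for each $p$. The values of $P'$ at the simple roots of $P$ are finitely many nonzero algebraic numbers. So $P'(\zeta_p)$ is a unit for all but finitely many $p$, and some $W=W(P)$ satisfies the hypothesis of Lemma \ref{lem:simple}. We again apply Lemma \ref{lem:analytic} with $y=0$ and $F=A$.

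Now let $P$ be any intersective polynomial. Call a set \emph{free} if it has no difference $P(d)$ with $d\ge d_0$. Fix a positive integer $M$ exceeding $|P(d)|$ for $1\le d<d_0$. The part of a free set in one class modulo $M$ has no nontrivial instance at all. By Theorem \ref{thm:O}, there is thus $K_1=K_1(P)\ge1$ such that every free subset of an interval of length $L$ has at most $K_1L^{1-c_k}$ elements.

Let $c_0$ be the constant of Lemma \ref{lem:analytic} for $\gamma=1/2$ and $\ep=1$. Suppose that $|A|=\beta n$ with $\beta\ge n^{-c_0c_k/3}$, and put
\[
L=\lceil(4K_1/\beta)^{1/c_k}\rceil\ll n^{c_0/3}.
\]
Let $A'$ consist of those $x\in A$ for which there is no $d\ge d_0$ with $P(d)<L$ and $x+P(d)\in A$. Cover $[n]$ by at most $2n/L$ intervals of length $L$. Each meets $A'$ in a free set, so $|A'|\le(2n/L)(\beta L/4)=|A|/2$. By the pigeonhole principle there is $d_1\ge d_0$ such that $y=P(d_1)<L$ and
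\[
F=\{x\in A:x+y\in A\}\quad\text{has size at least}\quad\frac{\beta n}{2L}.
\]

The polynomial $H=P-y$ has the simple root $d_1$. So Lemma \ref{lem:simple} applies with $\zeta_p=d_1$ for every $p$ and $W=(p_0!\,P'(d_1))^2\ll L^2$. For large $n$, each of $y$, $W$ and $n/|F|$ is at most $n^{c_0}$. If $x$ and $x+P(d)-y$ lie in $F$, then $x$ and $x+P(d)$ lie in $A$. Lemma \ref{lem:analytic} therefore gives
\[
e(A)\gg L^{-4}(\beta/L)^4n^{1+1/k}\gg\beta^{4+8/c_k}n^{1+1/k}.
\]
This completes the proof of Theorem \ref{thm:count}.

For Theorem \ref{thm:main}, take $\theta$ and $c$ from Theorem \ref{thm:count}, and let $C=\max\{\theta+1,1/(kc)\}$. Condition \eqref{eq:range} forces $n\ge K^k$ and
\begin{equation}\label{eq:forced}
\delta\ge K^{1/C}n^{-1/(kC)}.
\end{equation}
If $K$ is large, then $n$ is large and $\delta/20\ge n^{-c}$. So \eqref{eq:count} holds for all $\beta\ge\delta/20$, and \eqref{eq:enough} with $\ep=1$ gives the theorem.

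Theorem \ref{thm:explicit} follows in the same way from the special cases of Theorem \ref{thm:count} and from \eqref{eq:enough}, both used with $\ep/2$. Here we halve $c$ to absorb the factor $20$.\qed

\section{Proof of Theorem \ref{thm:power}}

If Theorem \ref{thm:main} holds with exponent $C$, then taking $r=n$ shows that $D_P(n)\ll n^{1-1/(kC)}$. Hence $C\ge1/(kc^*)$.

Conversely, let $0<c<c^*$, and choose $K_1\ge1$ with $D_P(L)\le K_1L^{1-c}$ for all $L$. The greedy algorithm gives $D_P(n)\gg n^{1-1/k}$, so $1/(kc)>1$. Let $|A|=\beta n$ with $\beta\ge4K_1n^{-c}$. Put $L=\lceil(4K_1/\beta)^{1/c}\rceil\le n$, $X=n^{1/k}$ and $Y=L^{1/k}$.

For each positive integer $q\le X/Y$, cover $[n]$ by at most $2n/L$ progressions of length $L$ and step $q^k$. Arguing as for $A'$ in Section \ref{sec:main}, we find that at least half of the elements $x\in A$ have $x+(qt)^k\in A$ for some $1\le t\le Y$. Let $N(d)$ count the $x\in A$ with $x+d^k\in A$, and let $\tau_Y(d)$ count the divisors of $d$ up to $Y$. Summing over $q$ gives
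\[
\sum_{d\le X}\tau_Y(d)N(d)\ge\frac{|A|X}{4Y}.
\]
For each fixed integer $m\ge2$,
\[
\sum_{d\le X}\tau_Y(d)^m\le\sum_{t_1,\dots,t_m\le Y}\frac X{\operatorname{lcm}(t_1,\dots,t_m)}\le X\prod_{p\le Y}\sum_{j\ge0}\frac{(j+1)^m}{p^j}\ll_mXY.
\]
Since $N(d)\le|A|$, H\"older's inequality gives $e(A)\gg_m|A|XY^{-(m+1)/(m-1)}$. As $Y\asymp\beta^{-1/(kc)}$, this proves \eqref{eq:count} for any $\theta>1/(kc)$ and all $\beta\ge4K_1n^{-c}$.

Let $C>1/(kc)$. For large $K$, \eqref{eq:forced} gives $\delta/20\ge4K_1n^{-c}$, and \eqref{eq:enough} shows that the exponent $C$ is admissible. Let $c\to c^*$.\qed

\section{Proof of Theorem \ref{thm:theta}}\label{sec:theta}

\noindent\textbf{Upper bounds.} Theorem \ref{thm:explicit} gives $\theta(d^2-1)\le2$, and $\theta(d^k)\le\vartheta_k$ for odd $k$.

Fix $0<\ep\le1$ and let $k$ be large and odd. Since $\lambda_p\le1$, the primes $p\le k^{1+\ep}$ contribute at most $(1+\ep)\log_2k$ to the supremum defining $\vartheta_k$. For $p>k^{1+\ep}$, only the $\xi$ with denominator $p$ affect $\lambda_p$, and the group $\Gamma$ of nonzero $k$th powers modulo $p$ has size at least $(p-1)/k\ge p^{\ep/3}$. Bourgain, Glibichuk and Konyagin \cite{BGK} proved that subgroups of this size satisfy $|\sum_{x\in\Gamma}\ee(ax/p)|\le p^{-\eta}|\Gamma|$ for $p\nmid a$ and large $p$, where $\eta=\eta(\ep)>0$. So these primes contribute at most $1/\eta$. This proves the upper bound in (a).

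Let $k=3$. The primes $p\le7$ contribute at most $\log_27<2.81$. The prime $11$ contributes $1$, as $\lambda_{11}=1/10$. For $p\ge13$, \eqref{eq:lambda} gives
\[
1+\frac1{\lambda_p}\ge\frac{p+2\sqrt p}{2\sqrt p+1}\ge p^{1/2.85}.
\]
To check the last inequality, note that at $p=13$ its two sides are $2.461\ldots$ and $2.459\ldots$. The logarithmic derivative of the middle term with respect to $\log p$ is $\frac12\big(\frac{\sqrt p}{\sqrt p+2}+\frac1{2\sqrt p+1}\big)$, which exceeds $0.38>1/2.85$ for $p\ge13$. Thus $\vartheta_3\le2.85$.

\medskip
\noindent\textbf{Lower bounds.} These come from dense sets with few edges.

\begin{claim}\label{cl:lower}
Fix $\beta,\Lambda>0$. Suppose that for every large $n$ there is $A\subset[n]$ with $|A|\ge\beta n$ and $e(A)\le|A|n^{1/k}/\Lambda$. Then a random subset $R$ of $[n]$ of size $r=\lfloor\Lambda n^{1-1/k}\rfloor$ is $(\beta/4,\wp)$-dense with probability $o(1)$.
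\end{claim}

Indeed, the expected size of $R\cap A$ is $s=r|A|/n$, and its expected number of edges is at most $(r/n)^2e(A)\le s$. By Tur\'an's theorem, a graph with $v$ vertices and $e$ edges has an independent set of size at least $v^2/(v+2e)$. By Cauchy--Schwarz, the expected independence number of $R$ is at least $s/3\ge\beta r/3$. Exchanging one element of $R$ changes this number by at most one, so the claim follows from Azuma's inequality.

Consequently $\theta(P)\ge\theta$ whenever such sets exist for a sequence $\beta\to0$ with $\Lambda\gg\beta^{-\theta}$. Since $G$ has $O(n^{1+1/k})$ edges, averaging over all sets of size $\lceil\beta n\rceil$ gives $\Lambda\gg1/\beta$. So $\theta(P)\ge1$.

Now let $P=d^k$. We use the following observation of Ruzsa \cite{Ru}. Let $q$ be squarefree, with $q^i\mid d$ and $q^{i+1}\nmid d$. Then the base $q$ digits of $x$ and $x+d^k$ agree in the positions below $ik$. In position $ik$ the digit increases, modulo $q$, by a nonzero $k$th power residue.

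Suppose that no nonzero difference of $\mathcal D\subset\Z/q\Z$ is a $k$th power. Let $A$ consist of the $x\in[n]$ whose digits in positions $0,k,\dots,(j-1)k$ lie in $\mathcal D$. Its density tends to $(|\mathcal D|/q)^j$, and every edge in $A$ has $q^j\mid d$. So we may take $\Lambda=q^j$, and letting $j\to\infty$ gives
\[
\theta(d^k)\ge\frac{\log q}{\log(q/|\mathcal D|)}.
\]
If $q=2k+1$ is prime, the nonzero $k$th powers are $\pm1$, and $\mathcal D=\{0,2,\dots,2k-2\}$ gives $\theta(d^k)\ge\log(2k+1)/\log(2+1/k)$. Every prime $q\equiv3\pmod4$ gives an odd $k$, so (a) is proved. For $k=3$, Lewko \cite{Le} found such a set with $q=91$ and $|\mathcal D|=14$. This gives $\theta(d^3)\ge2.409\ldots$ and completes (b).

For (c) and (d) we use the rank functions of Krachun \cite{Kr}. A \emph{chain} modulo $p$ is a sequence of distinct residues $s_1,\dots,s_t$, with $t\ge2$, such that $s_b-s_a$ is not a $k$th power when $b<a$. Suppose that we have chains of lengths $t_p$ for $\ell$ distinct primes $p$, and put $\Sigma=\sum_p\log p/\log t_p$. We show that
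\begin{equation}\label{eq:chain}
\theta(d^k)\ge\frac{\Sigma+1/k}{\Sigma+1-\ell}.
\end{equation}

Let $L$ be large and $j_p=\lfloor\log L/\log t_p\rfloor$. Call $x\in[n]$ \emph{admissible} if, for each of the $\ell$ primes, its base $p$ digits in positions $0,k,\dots,(j_p-1)k$ belong to the chain. For large $n$ the admissible integers have density $\gg L^{\ell-\Sigma}$. Let $h_p(x)\in[0,L)$ be the lexicographic rank of the sequence of chain indices of these digits, read from position $0$. Let $h_\infty(x)=\lfloor Lx/n\rfloor$.

When we pass from an admissible $x$ to an admissible $x+d^k$, none of these $\ell+1$ ranks decreases. Moreover $h_p$ increases unless $p^{j_p}\mid d$, and $h_\infty$ increases unless $d^k<n/L$. Let $A$ be a largest set of admissible integers on which the sum of the ranks is constant. Then $A$ has density $\gg L^{\ell-\Sigma-1}$, and all the ranks are constant along its edges. So we may take $\Lambda=L^{1/k}\prod_pp^{j_p}\gg L^{\Sigma+1/k}$, which proves \eqref{eq:chain}.

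For $k=2$, Krachun \cite[Section 2]{Kr} lists chains with $(p,t_p)$ equal to
\[
(3,2),\,(7,3),\,(11,4),\,(19,5),\,(23,5),\,(31,7),\,(43,7),\,(59,9),\,(71,9),\,(103,11).
\]
Here $\ell=10$ and $\Sigma=18.289\ldots$, so $\theta(d^2)\ge2.022\ldots$. This proves (c).

If $p$ is odd and $p-1\mid k$, then $0,1,\dots,p-2$ is a chain modulo $p$. Using all such primes, we have
\[
0\le\Sigma-\ell\le\sum_{p\ge3}\frac1{(p-1)\log(p-1)}=O(1),
\]
so $\theta(d^k)\gg\ell$. Adleman, Pomerance and Rumely \cite{APR} showed that, for an absolute $c>0$ and infinitely many $k$, at least $k^{c/\log\log k}$ primes satisfy $p-1\mid k$. This proves (d).\qed

\medskip
We close with the obstacle to improving Theorem \ref{thm:explicit}(i). Suppose that no nonzero difference of $\mathcal D\subset\F_p$ is a value of $P$. The integers that reduce into $\mathcal D$ satisfy the hypothesis of Claim \ref{cl:lower} with $\beta\gg|\mathcal D|/p$ and $\Lambda\gg_Pp$. Hence $|\mathcal D|\le p^{1-1/\theta(P)+o(1)}$. In particular, $\theta(d^2-1)<2$ would give $|\mathcal D|\ll p^{1/2-c}$ whenever $x-x'+1$ is a quadratic nonresidue for all distinct $x,x'\in\mathcal D$. We know of no such bound, and its analogue for cliques in Paley graphs is a well-known open problem.

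\begin{thebibliography}{99}\footnotesize

\bibitem{Ad} C. F. E. Adajar et al., \emph{Extensions of the Furstenberg--S\'ark\"ozy theorem via the arithmetic level-$d$ inequality}, arXiv:2605.16216.

\bibitem{APR} L. M. Adleman, C. Pomerance and R. S. Rumely, \emph{On distinguishing prime numbers from composite numbers}, Ann. of Math. 117 (1983), 173--206.

\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015), 669--709.

\bibitem{Bo} E. Bombieri, \emph{On exponential sums in finite fields}, Amer. J. Math. 88 (1966), 71--105.

\bibitem{BGK} J. Bourgain, A. A. Glibichuk and S. V. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. 73 (2006), 380--398.

\bibitem{CG} D. Conlon and W. T. Gowers, \emph{Combinatorial theorems in sparse random sets}, Ann. of Math. 184 (2016), 367--454.

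\bibitem{FLMMR} S. Fan, A. Lott, \'A. Magyar, M. Matolcsi and I. Z. Ruzsa, \emph{On the van der Corput property for cubes}, arXiv:2611.05267.

\bibitem{Fu} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{Gr} B. Green, \emph{On S\'ark\"ozy's theorem for shifted primes}, J. Amer. Math. Soc. 37 (2024), 1121--1201.

\bibitem{GS} B. Green and M. Sawhney, \emph{New bounds for the Furstenberg--S\'ark\"ozy theorem}, arXiv:2411.17448.

\bibitem{HL} M. Hamel and I. {\L}aba, \emph{Arithmetic structures in random sets}, Integers 8 (2008).

\bibitem{KM} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without 4-cycles}, Discrete Math. 41 (1982), 167--172.

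\bibitem{Kr} D. Krachun, \emph{Square-difference-free sets beyond the three-quarter barrier}, arXiv:2608.01325.

\bibitem{Le} M. Lewko, \emph{An improved lower bound related to the Furstenberg--S\'ark\"ozy theorem}, Electron. J. Combin. 22 (2015), P1.32.

\bibitem{MR} M. Matolcsi and I. Z. Ruzsa, \emph{Difference sets and positive exponential sums II}, Proc. Steklov Inst. Math. 314 (2021).

\bibitem{Ng} H. H. Nguyen, \emph{On two-point configurations in a random set}, Integers 9 (2009); arXiv:0811.1312.

\bibitem{O1} OpenAI, \emph{A power saving for square-difference-free sets}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{A power saving for intersective polynomial differences with an exponent depending only on the degree}, preprint, October 2026, github.com/openai/math.

\bibitem{Ru} I. Z. Ruzsa, \emph{Difference sets without squares}, Period. Math. Hungar. 15 (1984), 205--209.

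\bibitem{Sa} A. S\'ark\"ozy, \emph{On difference sets of sequences of integers I}, Acta Math. Acad. Sci. Hungar. 31 (1978), 125--149.

\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015), 925--992.

\bibitem{Sc} M. Schacht, \emph{Extremal results for random discrete structures}, Ann. of Math. 184 (2016), 333--365.

\bibitem{Va} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.

\bibitem{Vau} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge University Press, 1997.

\end{thebibliography}
\end{document}
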